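# On the dimension of $\mathcal Z$-structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a torsion free group $\Gamma$ with a $\mathcal Z$-structure $(\bar X,Z)$ the Bestvina–Mess formula gives
$$\dim_L\bar X\ \ge\ \dim_LZ+1\ =\ cd_L\Gamma .$$
When $\bar X\setminus Z$ is a polyhedron, the left side does not depend on the ring $L$, whereas the right side may. We show that if $cd_{\mathbf Q}\Gamma\ge3$, the $\mathcal Z$-structure can be chosen so that equality holds for all subrings $L\subset\mathbf Q$ at once. This is an Eilenberg–Ganea theorem with coefficients, and it holds for arbitrary finite homotopy types: *every finite connected complex $K$ is homotopy equivalent to a compact ANR $X$ with*
$$cd_LK\le\dim_LX\le\max\{3,cd_LK\}\qquad\text{for all } L\subset\mathbf Q .$$
An equivariant version applies to groups with torsion. We also prove that $3$ cannot be lowered to $2$ among finite dimensional ANRs that have a base of open sets with trivial first homology.

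## §1 Introduction

A *$\mathcal Z$-structure* on a discrete group $\Gamma$ is a pair of compacta $(\bar X,Z)$ with the following properties [Be], [Dr1]. The space $\bar X$ is an AR and $Z$ is a Z-set in it. The complement $X=\bar X\setminus Z$ carries a proper metric and a proper cocompact isometric action of $\Gamma$. The translates of any compact subset of $X$ form a null family in $\bar X$.

For a locally compact metric space $X$ we write $\dim_GX$ for the largest $n$ such that $H^n_c(U;G)\ne0$ for some open $U\subset X$. The Bestvina–Mess formula [BM], [Be], in the general form due to Dranishnikov [Dr1], says that for a PID $L$
$$\dim_LZ+1=\max\{n\mid H^n_c(X;L)\neq0\}.$$
For torsion free $\Gamma$ this number is $cd_L\Gamma$. It follows that
$$\dim_L\bar X=\dim_LX\ \ge\ \dim_LZ+1. \tag{$*$}$$

For $L=\mathbf Z$ and a torsion free group of dimension at least three, the Eilenberg–Ganea–Wall theorem [Wa] provides a complex $X$ that makes $(*)$ an equality. For other coefficients complexes do not suffice, since all their cohomological dimensions coincide. For example, Bestvina and Mess found a torsion free subgroup $\Gamma_0$ of finite index in a Coxeter group with $cd_{\mathbf Q}\Gamma_0=2$ and $cd_{\mathbf Z}\Gamma_0=cd_{\mathbf Z_2}\Gamma_0=3$. Every classifying complex of $\Gamma_0^k$ has rational dimension at least $3k$, while $cd_{\mathbf Q}\Gamma_0^k=2k$.

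The definition of a $\mathcal Z$-structure allows arbitrary absolute retracts. In dimension two all cohomological dimensions of an ANR still coincide, by a theorem of Kodama [Ko]. In higher dimensions they need not: answering a question of Borsuk, Dranishnikov [Dr3] constructed $4$-dimensional ARs of rational dimension $3$. We prove that this freedom makes $(*)$ sharp for torsion free groups with $cd_{\mathbf Q}\ge 3$. More generally, every finite homotopy type with $cd_{\mathbf Q}\ge3$ contains a compact ANR that minimizes all cohomological dimensions simultaneously.

From now on $L$ denotes a subring of $\mathbf Q$, and $\mathbf Z_q=\mathbf Z/q\mathbf Z$.

**DEFINITION.** Let $\Gamma$ be a countable group and $\mathcal F$ a conjugation invariant set of finite subgroups. A $\Gamma$-CW complex $Y$ is *admissible* if

1. it has finitely many orbits of cells, and all isotropy groups belong to $\mathcal F$;
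2. the fixed set $Y^H$ is nonempty and simply connected for every $H\in\mathcal F$.

Let $C_*(Y)$ be the complex of Bredon modules $\Gamma/H\mapsto C_*(Y^H)$, $H\in\mathcal F$. We denote by $cd_LY$ the largest $n$ such that $H^n(\operatorname{Hom}(C_*(Y),A))\neq0$ for some Bredon module $A$ with values in $L$-modules.

There are two main examples. The universal cover $\tilde K$ of a finite connected complex is admissible for $\mathcal F=\{1\}$. We put $cd_LK=cd_L\tilde K$; this is the top degree of the cohomology of $K$ with local coefficients in $L$-modules. A cocompact classifying complex $\underline E\Gamma$ for proper actions is admissible for the set of all finite subgroups, and $cd_L\underline E\Gamma$ is the Bredon dimension $\underline{cd}_L\Gamma$.

The construction is carried out in §2. In §3 we consider rational dimension two, where our result is only partial: we find an obstruction under a local hypothesis on the ANR, and we do not know whether this hypothesis can be removed.

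## §2 ANR models of minimal cohomological dimension

Here is our main result.

**Theorem 1.** *Every admissible $\Gamma$-complex $Y$ is $\Gamma$-homotopy equivalent to a locally compact ANR $X$ with a proper cocompact action of $\Gamma$ such that $\dim X\le\dim Y$ and*
$$\dim_LX\le\max\{3,\ cd_LY\}\qquad\text{for every subring } L\subset\mathbf Q .$$

We use the countable union theorem for $\dim_L$ [Dr2] and two classical facts about retracts [Hu]. First, attaching a compact ANR to an ANR along a map of a closed ANR subset yields an ANR. Second, by Hanner's theorem, a compactum that is $\epsilon$-dominated by ANRs for every $\epsilon>0$ is an ANR.

For $n\ge4$ let $M(m,n)=S^{n-2}\cup_me^{n-1}$ be a triangulated Moore space. The cone $CM(m,n)$ has dimension $n$. The plan is to trade the high dimensional cells of $Y$ for such cones, and then to replace the cones by ARs of small cohomological dimension. The first step is a form of Wall's cell trading [Wa].

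**Lemma 1.** *Let $Y$ be admissible of dimension $n\ge4$. Suppose that a morphism $h:C_{n-1}(Y)\to C_n(Y)$ satisfies $h\partial=m\cdot\mathrm{id}$ with $m\geq 1$. Then $Y$ is $\Gamma$-homotopy equivalent to a space obtained from an admissible complex $Y_1$ of dimension $\le n-1$ by attaching finitely many orbits of cones $\Gamma/H\times CM(m,n)$, $H\in\mathcal F$, along their bases.*

*Proof.* For every $n$-cell $e$ choose, equivariantly, a vertex fixed by the stabilizer $\Gamma_e$, and attach an $(n-2)$-sphere $S_e$ to $Y^{(n-2)}$ at this vertex. Call the result $Y_0$. Since $n-2\ge2$, the sets $Y_0^H$, $H\in\mathcal F$, are simply connected. An $n$-chain $c=\sum c_ee$ in $Y^H$ defines an element $S_c=\sum c_e[S_e]\in\pi_{n-2}(Y_0^H)$.

For an $(n-1)$-cell $\tau$ with attaching class $\alpha_\tau$, the chain $h(\tau)$ lies in $Y^{\Gamma_\tau}$. Attach the cells $\tau$ to $Y_0$ equivariantly along the classes $\alpha_\tau-S_{h(\tau)}$. This gives an admissible complex $Y_1$. Let $Y_2$ be obtained from $Y_1$ by filling every $S_e$ with a disk $D_e$. Collapsing these disks gives a $\Gamma$-homotopy equivalence $Y_2\to Y^{(n-1)}$.

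Fix $e$ and put $H=\Gamma_e$. Let $\beta\in\pi_{n-1}(Y_2^H)$ correspond to the attaching class of $e$. Its Hurewicz image is a cellular cycle of the form $\partial e+\sum x_{e'}D_{e'}$. The coefficients of the spheres $S_{e'}$ in the boundary of this chain vanish, so $\sum x_{e'}e'=h(\partial e)=me$. By the relative Hurewicz theorem, $\beta$ maps to $m[D_e]$ in $\pi_{n-1}(Y_2^H,Y_1^H)$.

In particular $m[S_e]=0$ in $\pi_{n-2}(Y_1^H)$, and the inclusion of $S_e$ extends to a map $f:M(m,n)\to Y_1^H$. Attaching a cone along $f$ amounts to attaching $D_e$ and then an $n$-cell, along a class $\beta'$ that also maps to $m[D_e]$. The difference $\beta-\beta'$ comes from $\pi_{n-1}(Y_1^H)$. We can therefore alter $f$ on the top cell so that $\beta'=\beta$. Doing this for one cell $e$ in every orbit proves the lemma. $\square$

**DEFINITION.** Let $p$ be a prime, $q$ a power of $p$, $n\ge4$, and $M=M(q,n)$. A *$p$-cell with base $M$* is a compact AR $T\supset M$ such that $\dim T\le n$ and $\dim_L(T\setminus M)\le3$ whenever $1/p\in L$.

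Since $T$ and $CM$ are ARs, they are homotopy equivalent relative to $M$. So attaching $T$ along a map of $M$ has the same effect on the homotopy type as attaching $CM$.

**Proposition 1.** *For every $q=p^a$ and $n\ge4$ there is a $p$-cell with base $M(q,n)$.*

The proof is by induction on $n$. The next lemma replaces a cone by many small cones, which are attached to a space of small cohomological dimension. Its first step uses the Pontryagin–Kolmogorov modification of a cell. Its second step is a variant of the Edwards–Walsh construction; see [Dr2], [Dr4]. The idea of iterating contractible replacements to obtain an AR goes back to [Dr3].

**Lemma 2.** *Let $M=M(q,n)$, and assume Proposition 1 in dimensions less than $n$. For every $\epsilon>0$ there are a compact ANR $A\supset M$ and maps $f_1,\dots,f_k:M\to A$ such that*

1. *$\dim A\le n-1$, and $\dim_L(A\setminus M)\le3$ whenever $1/p\in L$;*
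2. *the space $C'$ obtained from $A$ by attaching cones $CM$ along $f_1,\dots,f_k$ is an AR;*
3. *there is a map $r:C'\to CM$, equal to the identity on $M$, that takes each of these $k$ closed cones to a set of diameter $<\epsilon$.*

*Proof.* Put $G=\mathbf Z_{p^\infty}$.

*Step 1: the top homology.* Write $CM=(M\times[0,1])\cup C_0$, where $M=M\times0$ and $C_0$ is a cone over $M\times1$ of diameter $<\epsilon$. Subdivide $M$ and $[0,1]$ so that the cells of the product complex $P=M\times[0,1]$ have diameter $<\epsilon$. An $(n-1)$-cell of the form $\sigma\times\{t\}$ with $t>0$ will be called *marked*.

We modify $P^{(n-1)}$ as follows. For every marked cell $\tau$ we add an $(n-2)$-sphere $S_\tau$ at a vertex of $\tau$, and reattach $\tau$ along the class $[\partial\tau]+q[S_\tau]$. Let $P'$ be the resulting complex. For a subcomplex $Q\subset P$ let $Q'\subset P'$ be the corresponding modification of $Q^{(n-1)}$. Then $H_{n-1}(Q';G)$ is the group of those cellular $(n-1)$-cycles of $Q$ with coefficients in $G$ whose coefficients on marked cells are annihilated by $q$.

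Let $Q_1,\dots,Q_{k-1}$ be the closed $n$-cells of $P$, and let $Q_k=M\times1$. Every $n$-cell has a marked face, and $H_{n-1}(M;G)=\mathbf Z_q$. Hence $H_{n-1}(Q_i';G)=\mathbf Z_q$ for all $i$. We claim that
$$H_{n-1}(P';G)=\bigoplus_{i=1}^kH_{n-1}(Q_i';G). \tag{1}$$
Indeed, every $(n-1)$-cycle of $P$ can be written uniquely as $\partial c+z$, where $c$ is an $n$-chain and $z$ is a cycle in $Q_k$. Since $qz=0$, it is a cycle of $P'$ if and only if $\partial(qc)$ vanishes on the marked cells. Going down each column $\sigma\times[0,1]$ from $t=1$, we see that this is equivalent to $qc=0$. This proves (1).

Each $Q'_i$ is $(n-3)$-connected. In the universal coefficient sequence for $H_{n-1}(Q_i';G)=\mathbf Z_q$, the divisible subgroup $H_{n-1}(Q_i')\otimes G$ must vanish. So the $p$-torsion of $\pi_{n-2}(Q_i')=H_{n-2}(Q_i')$ is $\mathbf Z_q$. Hence there are maps $g_i:M\to Q_i'$ inducing isomorphisms on $H_{n-1}(\,\cdot\,;G)$.

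*Step 2: the lower cells.* For $j\ge3$ take the infinite mapping telescope of the degree $p$ map of $S^{j-2}$, and cone off its initial sphere. We obtain a $(j-1)$-dimensional complex $N_j$ whose only reduced homology group is $G$, in degree $j-2$. It is an increasing union of finite subcomplexes $N_{j,a}\simeq S^{j-2}\cup_{p^a}e^{j-1}$. Collapsing the telescope gives a mod $p$ homology equivalence $\nu:N_j\to S^{j-1}$.

We need the following lifting property.

(L) *Let $\omega:E\to B$ be a mod $p$ homology equivalence of simply connected complexes. Let $N$ be a complex whose reduced homology is $p$-torsion. Then every map $N\to B$ lifts to $E$ up to homotopy.*

Indeed, the homotopy fiber of $\omega$ is connected, nilpotent and mod $p$ acyclic, and its fundamental group is abelian. So its homotopy groups are uniquely $p$-divisible [BK], and all obstruction groups vanish.

Put $P_0=M\cup(P')^{(2)}$. For all subcomplexes $B\subset P'$ we construct complexes $E(B)$ and maps $\omega:E(B)\to B$, compatible with inclusions, that induce isomorphisms on $\pi_0$, $\pi_1$ and mod $p$ homology. For $B\subset P_0$ we let $\omega$ be the identity. The other cells are treated in order of dimension.

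A cell $e\not\subset P_0$ has dimension $j\ge3$. It is attached by a map $\alpha:S^{j-1}\to B_e$, where the subcomplex $B_e$ is a sphere $\partial e$, a wedge $\partial\tau\vee S_\tau$, or a point. In all cases $B_e$ is simply connected. By (L) we lift $\alpha\nu$, up to homotopy, to a cellular map $N_j\to E(B_e)$, and we attach $CN_j$ along this lift. The homotopy and the cone on $\nu$ extend $\omega$ to a map $(CN_j,N_j)\to(B_e\cup e,B_e)$ that is an isomorphism on relative mod $p$ homology. The required properties persist by the five lemma and van Kampen's theorem. The complex $E=E(P')$ has dimension $n-1$.

By (L) the maps $g_i$ lift to maps $\tilde g_i:M\to E(Q_i')$. By descending induction on $\dim e$, choose numbers $a(e)\geq1$ so that
$$F=P_0\cup\bigcup_eCN_{\dim e,\,a(e)}$$
is a finite subcomplex of $E$ containing the images of all $\tilde g_i$. Consider the homomorphisms
$$\bigoplus_{i=1}^kH_{n-1}(M;G)\longrightarrow H_{n-1}(F;G)\longrightarrow H_{n-1}(E;G)\overset{\cong}{\longrightarrow}H_{n-1}(P';G).$$
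Their composition is an isomorphism by (1). The middle one is injective because $\dim E=n-1$. So the first one is an isomorphism. It follows that the maps $\tilde g_i$ take $\bigoplus H_{n-2}(M)$ isomorphically onto the $p$-torsion of $H_{n-2}(F)$.

*Step 3: the remaining homology.* The complex $F$ is simply connected, since $P_0$ is. The groups $\tilde H_*(M)$ and $H_*(F,P_0)$ are finite $p$-groups, and $P_0\setminus M$ consists of cells of dimension $\le2$. Hence $H_i(F)$ is a finite $p$-group for $i\ge3$, and all torsion in $H_2(F)$ is $p$-torsion. In particular the free group $H_{n-1}(F)$ vanishes.

Let $F'$ be $F$ with cones attached along $\tilde g_1,\dots,\tilde g_k$. By Step 2 the reduced homology of $F'$ consists of a free group in degree $2$ and of finite $p$-groups in degrees $\le n-3$.

We kill this homology, starting from the lowest degree. By the Hurewicz theorem, the lowest nonzero group is realized isomorphically by a map from a finite wedge of $2$-spheres and of Moore spaces $M(p^a,j)$ with $4\le j\le n-1$. Attaching the cones over these spaces kills that group and does not change the others. These spaces have dimension $\le n-2$, and the pair $(CM,M)$ is $(n-2)$-connected. So at every stage the attaching maps can be deformed off the $k$ open cones $F'\setminus F$. In the end we obtain a finite complex $F^+\supset F$ that becomes contractible when cones are attached along $\tilde g_1,\dots,\tilde g_k$.

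*Step 4: the induction hypothesis.* The complex $F^+$ is built from $P_0$ by attaching finitely many cones, one after another. Each of them either has dimension $3$, or has a base homotopy equivalent to some $M(p^a,j)$ with $4\le j<n$. We repeat this construction with $p$-cells in place of the cones of the second kind. This gives a compact ANR $A$ and a homotopy equivalence $\varphi:F^+\to A$ that is the identity on $P_0$.

In detail, suppose that $\varphi$ is already defined on the part to which a cone $CN$ is attached by a map $\alpha$. A $3$-dimensional cone is simply attached along $\varphi\alpha$. Otherwise choose inverse homotopy equivalences $u:M(p^a,j)\to N$ and $v$, and attach a $p$-cell $T$ along $\varphi\alpha u$. Extend $\varphi$ over $CN$ by means of a homotopy $\mathrm{id}_N\simeq uv$ and an extension $CN\to T$ of $v$. The extended map is again a homotopy equivalence.

For $B\subset P'$ let $A(B)$ be the union of $B\cap P_0$ and the pieces that correspond to cells of $B$. By construction $\varphi(F\cap E(B))\subset A(B)$. Put $f_i=\varphi\tilde g_i:M\to A(Q_i')$. Condition 1 follows from the countable union theorem. Condition 2 holds since $C'$ is a contractible ANR.

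Define $r$ on $P_0$ by the map $P'\to P$ that collapses the spheres $S_\tau$. The closed cells of $P$ are ARs, so we can extend $r$ piece by piece with $r(A(Q'))\subset Q$ for all subcomplexes $Q\subset P$. Extend it arbitrarily over the pieces that come from Step 3. Finally, extend it over the $i$-th cone with values in $Q_i$ for $i<k$, and with values in $C_0$ for $i=k$. This gives Condition 3. $\square$

*Proof of Proposition 1.* Assume the proposition in dimensions less than $n$, and let $M=M(q,n)$. We construct compact ARs $X_l$ of dimension $\le n$, with metrics bounded by $1$, and maps $r_l:X_{l+1}\to X_l$. Write $r^l_i:X_l\to X_i$ for their compositions. The following will hold.

(a) $X_l$ is obtained from a compact ANR $A_l\supset M$ by attaching finitely many cones $CM$ along maps $M\to A_l$. Moreover $\dim_L(A_l\setminus M)\le3$ if $1/p\in L$.

(b) For $i<l$, the map $r_i^l$ takes every closed cone of $X_l$ to a set of diameter $<2^{-l}$.

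Start with $X_0=CM$ and $A_0=M$. To obtain $X_{l+1}$, replace every cone of $X_l$ by a copy of the space $C'$ from Lemma 2, attached along the same map. Let $A_{l+1}$ be the union of $A_l$ and the copies of $A$. Let $r_l$ be the identity on $A_l$ and be given by $r$ on the copies of $C'$. Then (a) holds, and (b) holds if $\epsilon$ is small enough.

Let $T=\varprojlim X_l$, with projections $\pi_l$. Then $\dim T\le n$, and every $A_l$ is naturally embedded in $T$.

*$T$ is an AR.* Since $C'$ is an AR, there are a map $s:CM\to C'$ equal to the identity on $M$ and a homotopy from $sr$ to the identity relative to $M$. They induce maps $s_l:X_l\to X_{l+1}$ and homotopies $h_l$ from $s_lr_l$ to the identity of $X_{l+1}$.

The points $x$ and $r_ls_l(x)$ either coincide or lie in one closed cone of $X_l$. By (b), the maps $r^j_is_{j-1}\cdots s_l$ converge uniformly as $j\to\infty$, for every $i$. Their limits are the coordinates of a map $S_l:X_l\to T$. We have $S_l=S_{l+1}s_l$, and $\pi_iS_l$ is $2^{1-l}$-close to $r_i^l$ for $i<l$.

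The homotopy $S_{l+1}h_l(\pi_{l+1}x,t)$ joins $S_l\pi_l$ to $S_{l+1}\pi_{l+1}$. The map $r_l$ takes each track of $h_l$ to a point or into one closed cone of $X_l$. So for $i<l$ the $i$-th coordinate of this homotopy stays $2^{1-l}$-close to $\pi_i(x)$. Concatenating these homotopies for all $l\ge l_0$, we obtain a homotopy from $S_{l_0}\pi_{l_0}$ to $\mathrm{id}_T$. The diameters of its tracks tend to zero uniformly as $l_0\to\infty$. By Hanner's theorem $T$ is an ANR. It is contractible, being dominated by $X_{l_0}$.

*The dimension of $T\setminus M$.* Let $1/p\in L$, and fix $l$. In each $X_j$, $j\ge l$, a given cone of $X_l$ has turned into a compact AR attached to $A_l$ along $M$. Let $W_j$ be the union of this piece with $A_l$. Then $H^*(W_j,A_l;L)=\tilde H^{*-1}(M;L)=0$. By continuity of Čech cohomology, the open set $V=(\varprojlim W_j)\setminus A_l$ has $H^*_c(V;L)=0$.

Thus $T\setminus A_l$ is a finite disjoint union of such sets $V$, one for each cone of $X_l$. The projection $\pi_l(V)$ lies in the corresponding closed cone. By (b) the diameters of the sets $V$ tend to zero as $l\to\infty$.

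Let $U\subset T\setminus M$ be open and let $\xi\in H^i_c(U;L)$, $i\ge4$. The class $\xi$ comes from an open set $U'$ with compact closure in $U$. Let $U''$ be the union of $U'$ and all the sets $V$ that meet it. For large $l$ we have $U''\subset U$. In the exact sequence
$$H^i_c(U''\setminus A_l;L)\to H^i_c(U'';L)\to H^i_c(U''\cap A_l;L)$$
the first group vanishes because $U''\setminus A_l$ is a union of sets $V$. The last one vanishes by (a). Hence $\xi=0$. $\square$

*Proof of Theorem 1.* We use induction on $n=\dim Y$. For $n\le3$ take $X=Y$.

Let $n\ge4$. The integers $m'$ for which $m'\cdot\mathrm{id}_{C_n(Y)}$ factors through $\partial:C_n(Y)\to C_{n-1}(Y)$ form an ideal $m\mathbf Z$, $m\geq0$. Suppose that $cd_LY<n$. Then the cocycle $C_n(Y)\to C_n(Y)\otimes L$ is a coboundary. There are finitely many orbits of cells, so we can clear denominators, and we find that $m\mathbf Z$ contains a unit of $L$. Thus
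$$cd_LY<n\quad\Longrightarrow\quad m\text{ is invertible in }L. \tag{2}$$
If $m=0$, then $cd_LY=n$ for all $L$, and again $X=Y$ works.

Let $m\ge1$. Take $Y_1$ from Lemma 1, and let $X_1$ be given for $Y_1$ by the induction hypothesis. The space $M(m,n)$ is homotopy equivalent to the wedge of the spaces $M(p^a,n)$, where $p^a$ runs over the primary factors of $m$; for $m=1$ the wedge is a point. So $Y$ is $\Gamma$-homotopy equivalent to $X_1$ with finitely many orbits $\Gamma/H\times CM(p^a,n)$ attached, where $p\mid m$.

Let $X$ be obtained by attaching $\Gamma/H\times T$ along the same maps, where $T$ is a $p$-cell with base $M(p^a,n)$. The attached pieces form a locally finite family. Hence $X$ is a locally compact ANR of dimension $\le n$ with a proper cocompact action, and it is $\Gamma$-homotopy equivalent to $Y$.

If $cd_LY=n$, the required inequality follows from $\dim X\le n$. If $cd_LY<n$, then $m$ is invertible in $L$ by (2). In this case the cones do not affect cohomology with coefficients in $L$-modules, so $cd_LY_1=cd_LY$. Also $\dim_L(X\setminus X_1)\le3$. Therefore
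$$\dim_LX\le\max\{3,\dim_LX_1\}\le\max\{3,cd_LY\}.\qquad\square$$

For other coefficients we use the following known relations, which hold for every compact ANR $X$ (see [Dr2]):
$$\dim_{\mathbf Z_p}X=\dim_{\mathbf Z_{(p)}}X,\qquad \dim_{\mathbf Q}X\le\dim_GX\quad\text{for all } G\neq0. \tag{3}$$

**Corollary 1.** *Every finite connected complex $K$ is homotopy equivalent to a finite dimensional compact ANR $X$ with $cd_LK\le\dim_LX\le\max\{3,cd_LK\}$ for all $L\subset\mathbf Q$. If $cd_{\mathbf Q}K\ge3$, then $\dim_GX\le\dim_GX'$ for every abelian group $G$ and every compact ANR $X'$ homotopy equivalent to $K$.*

*Proof.* Apply Theorem 1 to $\tilde K$ and pass to the orbit space. The cohomology of a compactum with coefficients in a sheaf of $L$-modules vanishes above $\dim_L$ [Br]. So $cd_LK\le\dim_LX'$ for every compact ANR $X'\simeq K$, and in particular for $X$.

If $cd_{\mathbf Q}K\ge3$, it follows that $\dim_LX=cd_LK\le\dim_LX'$ for $L=\mathbf Q$ and $L=\mathbf Z_{(p)}$. By (3) and the Bockstein inequalities, compact ANRs satisfy
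$$\dim_{\mathbf Z_p}=\dim_{\mathbf Z_{(p)}},\qquad\dim_{\mathbf Z_{p^\infty}}=\max\{\dim_{\mathbf Q},\ \dim_{\mathbf Z_{(p)}}-1\}.$$
Thus the inequality holds for all groups of the Bockstein basis. By the Bockstein theorem [Dr2] it holds for all $G$. $\square$

**Corollary 2.** *Let $Z$ be the boundary of a $\mathcal Z$-structure on $\Gamma$.*

1. *If $\Gamma$ is torsion free and $cd_{\mathbf Q}\Gamma\ge3$, then $\Gamma$ has a $\mathcal Z$-structure $(\bar X,Z)$ with*
$$\dim_L\bar X=\dim_LZ+1=cd_L\Gamma\qquad\text{for all } L\subset\mathbf Q.$$
2. *If $\Gamma$ has a cocompact complex $\underline E\Gamma$, then it has a $\mathcal Z$-structure $(\bar X,Z)$ with $\dim_L\bar X\le\max\{3,\underline{cd}_L\Gamma\}$ for all $L\subset\mathbf Q$.*

*Proof.* In the second case apply Theorem 1 to $\underline E\Gamma$. The resulting space $X$ is an AR, and it carries a proper invariant metric [AMN]. The boundary swapping theorem [Be], [GM] states that any proper metric AR with a proper cocompact isometric action of $\Gamma$ can be compactified by $Z$ to a $\mathcal Z$-structure. By $(*)$ we have $\dim_L\bar X=\dim_LX$.

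In the first case the orbit space of the given $\mathcal Z$-structure is a compact aspherical ANR. It has the homotopy type of a finite complex [We]. So the second case applies, and $(*)$ gives the reverse inequality. $\square$

For groups with torsion we do not obtain equality in $(*)$ in general, since the Bredon dimension can exceed the virtual cohomological dimension [LP].

## §3 Rational dimension two

The construction of §2 uses that the Moore spaces $M(q,n)$, $n\geq 4$, are simply connected. For $n=3$ fundamental groups enter, and they produce an obstruction.

**Theorem 2.** *Let $X$ be a finite dimensional compact ANR with a base of open sets $N$ such that $H_1(N)=0$. If $\dim X\ge3$, then $\dim_{\mathbf Q}X\ge3$.*

Homology in this section is singular. We use two standard properties of a compact ANR $X$. If $U,U'\subset X$ are open and $\overline U\subset U'$, then the image of $H_*(U)\to H_*(U')$ is finitely generated. If $A\subset X$ is closed, then $\check H^*(X,A)$ is the direct limit of the singular groups $H^*(X,U)$ over open sets $U\supset A$.

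**Lemma 3.** *Let $X$ be a compact ANR with $3\le\dim X<\infty$. Then there are a prime $p$, a map $g:X\to\mathbf R^3$, a closed cube $Q\subset\mathbf R^3$ and a class $w\in H_3(X,X\setminus g^{-1}(Q);\mathbf Z_p)$ with $g_*w\neq0$ in $H_3(\mathbf R^3,\mathbf R^3\setminus Q;\mathbf Z_p)$.*

*Proof.* Let $n=\dim X$. By (3) and the theorems of Alexandroff and Bockstein, $\dim_{\mathbf Z_p}X=n$ for some $p$. A nonzero class in $\check H^n(X,A;\mathbf Z_p)$ is induced by a map $f$ to an $n$-dimensional simplicial pair. Hence, for some $n$-simplex $\sigma\cong I^n$, the generator of $H^n_c(\operatorname{Int}\sigma;\mathbf Z_p)$ pulls back to a nonzero class on $f^{-1}(\operatorname{Int}\sigma)$.

Extend $f|f^{-1}(\sigma)$ to a map $f':X\to I^n$. The set $f^{-1}(\operatorname{Int}\sigma)$ is open and closed in $f'^{-1}(\operatorname{Int}I^n)$. So the generator $u_1\times\dots\times u_n$ of $H^n(I^n,\partial I^n;\mathbf Z_p)$ pulls back nontrivially under $f'$ as well.

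Let $g:X\to I^3$ consist of the first three coordinates of $f'$. Then $g^*(u_1\times u_2\times u_3)\neq0$ in $\check H^3(X,g^{-1}(\partial I^3);\mathbf Z_p)$. For a smaller concentric cube $Q$, this class comes from a class in $H^3(X,X\setminus g^{-1}(Q);\mathbf Z_p)$ induced by $g$. The latter is nonzero, so it pairs nontrivially with some $w$. $\square$

The next lemma is a homological counterpart of Alexandroff's lemma on dimensionally essential points, which is used in [Dr1].

**Lemma 4.** *Let $X$ be a compact ANR with $\dim_{\mathbf Q}X\le2$. Let $F\subset X$ be closed, and let $H\subset H_1(X\setminus F;\mathbf Q)$ be a finite dimensional subspace. Then there is a finite set $P\subset F$ such that $H\to H_1(X\setminus P;\mathbf Q)$ is injective.*

*Proof.* All coefficients are rational. First, $H_3(X,U)=0$ for every open $U$. Indeed, a nonzero class is represented by a chain with boundary in a compact set $A\subset U$. A cohomology class that pairs nontrivially with it would give a nonzero element of $\check H^3(X,A)$.

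By the Mayer–Vietoris sequence it follows that, for closed sets $F_1,F_2$, the homomorphism
$$H_2(X,X\setminus(F_1\cup F_2))\to H_2(X,X\setminus F_1)\oplus H_2(X,X\setminus F_2)$$
is injective. If a class in $H_2(X,X\setminus F)$ vanishes in $H_2(X,X\setminus x)$, then it vanishes in $H_2(X,X\setminus F_x)$ for a closed neighborhood $F_x$ of $x$ in $F$. By compactness, a class that vanishes at all points $x\in F$ is zero.

Let $H'\subset H_2(X,X\setminus F)$ be the preimage of $H$ under $\partial$. It is finite dimensional and contains the image of $H_2(X)$. By the above, there is a finite set $P\subset F$ such that $H'\to H_2(X,X\setminus P)$ is injective.

Suppose that $y\in H$ vanishes in $H_1(X\setminus P)$. Then $y=\partial c$ with $c\in H'$, and the image of $c$ in $H_2(X,X\setminus P)$ comes from $H_2(X)$. After subtracting a class from $H_2(X)$ we may assume that this image is zero. Then $c=0$, and so $y=0$. $\square$

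We also need the usual count of the equations that obstruct the deformation of a cycle.

**Lemma 5.** *Let $(R,\mathfrak m)$ be a commutative Artinian local ring and $\mathcal C$ a complex of free $R$-modules. Put $\bar{\mathcal C}=\mathcal C/\mathfrak m\mathcal C$, and suppose that $\dim H_2(\bar{\mathcal C})\le r$. Then for every $3$-cycle $\bar w$ of $\bar{\mathcal C}$ there is an ideal $I\subset\mathfrak m$ with $r$ generators such that $\bar w$ lifts to a cycle of $\mathcal C/I\mathcal C$.*

*Proof.* Split $\bar{\mathcal C}_2=\bar B\oplus\bar H\oplus\bar A$, where $\bar B$ is the space of boundaries and $\bar B\oplus\bar H$ is the space of cycles. Lift bases of the three summands to $\mathcal C_2$, choosing the lifts for $\bar B$ to be boundaries. Since $\mathfrak m$ is nilpotent, we get a splitting $\mathcal C_2=B\oplus H\oplus A$ into free modules. The restriction $\partial|A$ is injective modulo $\mathfrak m$, and hence split injective.

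Lift $\bar w$ to a chain $w$. Then $\partial w\in\mathfrak m\mathcal C_2$. After changing $w$ by an element of $\mathfrak m\mathcal C_3$ we have $\partial w=h+a$ with $h\in\mathfrak mH$ and $a\in A$. Let $I$ be generated by the coordinates of $h$. Modulo $I$ we have $\partial w=a$. So $\partial a=0$, and therefore $a=0$. $\square$

*Proof of Theorem 2.* Assume that $\dim_{\mathbf Q}X\le2$, and take $p,g,Q,w$ from Lemma 3. Represent $w$ by a chain. Its boundary is the image of a cycle under a map $\iota:S\to X\setminus g^{-1}(Q)$ of a finite complex $S$. Put
$$r=\dim H_2(X;\mathbf Z_p)+\dim H_1(S;\mathbf Z_p),\qquad s=r+1 .$$

Choose disjoint closed solid tori $T_1,\dots,T_s\subset\operatorname{Int}Q$ around unlinked round circles $C_1,\dots,C_s$. Put
$$O=\mathbf R^3\setminus\bigcup T_j,\qquad V=g^{-1}(O),\qquad F=g^{-1}\Big(\bigcup C_j\Big).$$
The linking number with $C_j$, composed with $g_*$, is a homomorphism $\theta_j:H_1(X\setminus F)\to\mathbf Z$. Since $\overline V\subset X\setminus F$, the image of $H_1(V;\mathbf Q)$ in $H_1(X\setminus F;\mathbf Q)$ is finite dimensional. By Lemma 4 there are a finite set $P\subset F$ and homomorphisms $\theta_j':H_1(X\setminus P)\to\mathbf Q$ that agree with $\theta_j$ on $H_1(V)$.

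Choose disjoint open neighborhoods of the points of $P$ that lie in $g^{-1}(\bigcup T_j)$ and have trivial $H_1$. Let $N$ be their union. Let $B\subset N$ be a closed neighborhood of $P$, and put $W=X\setminus B$. Then $\iota(S)\subset V\subset W$. The image of $H_1(W)$ in $H_1(X\setminus P)$ is finitely generated. So there is $m\ge1$ such that all $m\theta_j'$ are integral on $H_1(W)$.

Let $\Lambda=\mathbf Z_p[[t_1,\dots,t_s]]$, with maximal ideal $\mathfrak m$, and let $R=\Lambda/\mathfrak m^{sm+1}$. Consider the local system $\mathcal L$ on $W$ with fiber $R$, structure group $1+\mathfrak mR$, and monodromy
$$\gamma\mapsto\prod_{j=1}^s(1+t_j)^{m\theta_j'(\gamma)} .$$
It is constant modulo $\mathfrak m$. On $V$ it is the pullback of a local system $\mathcal L_0$ on $O$ whose monodromy around a meridian of $T_j$ is $(1+t_j)^m$.

Let $\mathcal C$ be the algebraic mapping cone of
$$C_*\big(S\sqcup(N\setminus B);\mathcal L\big)\to C_*(W;\mathcal L).$$
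By excision, its reduction modulo $\mathfrak m$ has the same homology as the cone of $C_*(S\sqcup N;\mathbf Z_p)\to C_*(X;\mathbf Z_p)$. Since $H_1(N;\mathbf Z_p)=0$, this homology has dimension at most $r$ in degree two. In degree three it contains a class defined by $w$. By Lemma 5, this class lifts to a cycle of $\mathcal C/I\mathcal C$ for some ideal $I\subset\mathfrak m$ of $\Lambda$ with $r$ generators.

Let $K\subset O\cap\operatorname{Int}Q$ be a finite connected graph that contains a meridian of every $T_j$. The $W$-component of the lifted cycle has its boundary in $\iota(S)\cup N$, which is disjoint from $g^{-1}(K)$. By excision it defines a class in $H_3(V,V\setminus g^{-1}(K);\mathcal L/I\mathcal L)$. Push this class forward by $g$, and restrict it to the groups
$$H_3(O,O\setminus y;\mathcal L_0/I\mathcal L_0)=(\mathcal L_0/I\mathcal L_0)_y,\qquad y\in K .$$
We obtain a section of $\mathcal L_0/I\mathcal L_0$ over $K$. Modulo $\mathfrak m$ it equals the degree of $g_*w$, which is nonzero. So the section generates every fiber, and the monodromy along $K$ is trivial. That is,
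$$(1+t_j)^m-1\in I+\mathfrak m^{sm+1},\qquad j=1,\dots,s .$$

The element $(1+t_j)^m-1$ is a unit times a power of $t_j$ with exponent at most $m$. Hence $\mathfrak m^{sm}\subset I+\mathfrak m^{sm+1}$, and $\mathfrak m^{sm}\subset I$ by Nakayama's lemma. So the ideal $I$ has height $s=r+1$ and only $r$ generators. This contradicts Krull's height theorem. $\square$

**Corollary 3.** *Let $K$ be a finite connected complex with $cd_{\mathbf Q}K\le2<cd_{\mathbf Z}K$, for instance a classifying complex of the Bestvina–Mess group $\Gamma_0$. Let $X$ be a finite dimensional compact ANR homotopy equivalent to $K$, with a base of open sets with trivial first homology. Then $\dim_{\mathbf Q}X\ge3$.*

*Proof.* We have $\dim X\ge cd_{\mathbf Z}K\ge3$, so Theorem 2 applies. $\square$

For $\dim X=3$, Theorem 2 without the hypothesis on the base would say that every $3$-dimensional ANR is dimensionally full-valued. As far as we know, this last case of Borsuk's question is open.
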